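\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title[Exceptional coupling constants]{Schr\"odinger operators with operator-valued potentials and exceptional coupling constants}
\author{Claude}
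\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denisov proved that a half-line Schr\"odinger operator with operator-valued potential $tV$, $\|V\|\in L^2\cap L^\infty$, has absolutely continuous spectrum covering $\R^+$ for Lebesgue almost every $t$. We determine the size of the exceptional set. If $0<\alpha\le1$ and $\|V(r)\|^2(1+\int_0^r\|V\|)^{1-\alpha}$ is integrable, this set has zero $\alpha$-capacity, and off it the a.c. spectrum has infinite multiplicity. Conversely, the a.c. spectrum can be empty for all $t$ in any given $\sigma$-compact set of zero $\alpha$-capacity that avoids the origin. For $\|V(r)\|=O(r^{-\gamma})$, $1/2<\gamma<2/3$, the largest Hausdorff dimension of the exceptional set is $(2-3\gamma)/(1-\gamma)$.
\end{abstract}

\section{Introduction}

This paper is about the family of operators
\begin{equation}
L(t)=-\frac{d^2}{dr^2}+tV(r),\quad r>0,\quad t\in\R,
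\end{equation}
acting in $L^2(\R^+,\ell^2)$ with the Dirichlet condition at zero. The potential is weakly measurable, its values are bounded self-adjoint operators in $\ell^2$, and
\[
v(r)=\|V(r)\|\in L^2(\R^+).
\]
Since $\|Vu\|_2\le\|v\|_2\|u\|_\infty$, every $L(t)$ is self-adjoint on $H^2\cap H^1_0$.

For scalar potentials \cite{dk} and for finite matrices \cite{mv}, the $L^2$ condition preserves the a.c. spectrum at every coupling. Denisov \cite[Theorem 2.1]{den} treated infinite matrices by letting $t$ depend on the energy, which turns $L(t)$ into a hyperbolic pencil. He proved that $v\in L^2\cap L^\infty$ implies $\R^+\subseteq\sigma_{ac}(L(t))$ for Lebesgue a.e. $t$. He expected this to hold for all $t$, and later asked how the a.c. spectrum depends on the coupling \cite{survey}. Further results obtained with pencils, such as \cite{saf}, also concern Lebesgue a.e. $t$. Recently, Becker and Yang \cite{by} disproved Simon's multidimensional $L^2$ conjecture, for which $L(t)$ serves as a model. We know of no earlier estimate of the exceptional couplings beyond measure zero.

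We find the size of the exceptional set in terms of
\begin{equation}
\cD_\alpha(V)=\int_0^\infty v^2(r)N^{1-\alpha}(r)\,dr,\qquad N(r)=1+\int_0^rv,\qquad 0<\alpha\le1 .
\end{equation}
If $\cD_\alpha(V)<\infty$, this set has zero $\alpha$-capacity (Theorem \ref{t1}). Every $\sigma$-compact set of zero $\alpha$-capacity that avoids the origin consists of exceptional couplings for some such $V$ (Theorem \ref{t2}). For power decay, we obtain the sharp bound on the Hausdorff dimension (Theorem \ref{t3}). The first two results resemble the theorems of Beurling and Salem--Zygmund on the divergence of Fourier series \cite{beu,sz}. The known dimension bounds for exceptional \emph{energies} in the scalar case \cite{rem,ck} concern a different parameter.

The capacity bound is proved in the second section. The third section gives the examples for $\alpha=1$ and for power decay, and the fourth those for $\alpha<1$. Two perturbation lemmas are proved in the appendix.

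Our notation is as follows. Inner products are linear in the first argument, and $(\cdot,\cdot)$ is the one in $L^2(\R^+,\ell^2)$. We write $\la x\ra=1+|x|$, $|E|$ for the Lebesgue measure, $\chi_E$ for the indicator, and $K_\delta$ for the closed $\delta$-neighborhood of $K$. A bar means entrywise conjugation, and $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. The letters $C,c$ denote positive constants that may change. Throughout, $k^2$ is the energy and
\[
s=t/(2k).
\]

\section{Capacity of the set of exceptional coupling constants}

Let $m(\lambda,t)$ be the multiplicity of the a.c. part of $L(t)$. For an orthonormal basis $\{f_i\}$, it is the supremum over $p$ of the ranks of the matrices
\[
\lim_{l\to\infty}\left[(\Im (L(t)-\lambda-i/l)^{-1}f_i,f_j)\right]_{i,j\le p}.
\]
If we count the rank as zero when the limit does not exist, $m$ is a Borel function of $(\lambda,t)$.

\begin{definition}
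The coupling $t$ is {\it regular} if $m(\lambda,t)=\infty$ for a.e. $\lambda>0$. The Borel set of all other $t$ is denoted by $\cE(V)$.
\end{definition}

\begin{definition}
A compactly supported positive measure $\mu$ has {\it finite $\alpha$-energy} if $\int|\hat\mu|^2\la\xi\ra^{\alpha-1}d\xi<\infty$. A Borel set has {\it zero $\alpha$-capacity} if it is null for all such measures.
\end{definition}

For $\alpha=1$, these are the Lebesgue null sets. For $\alpha<1$, finite energy means $\iint|x-y|^{-\alpha}d\mu\,d\mu<\infty$, so this is the Riesz capacity, and its null sets have Hausdorff dimension at most $\alpha$ \cite{car,lan}. In both cases, finite energy survives restriction to a Borel set and a smooth change of variable.

\begin{theorem}\label{t1}
Let $0<\alpha\le1$ and $\cD_\alpha(V)<\infty$. Then $\cE(V)$ has zero $\alpha$-capacity.
\end{theorem}

Already for $\alpha=1$ this strengthens \cite[Theorem 2.1]{den}: boundedness of $V$ is not needed, and the multiplicity is infinite.

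We will compare the outgoing wave with its WKB approximation. Their overlap, averaged over the energy, turns out to be bounded in $H^{(1-\alpha)/2}$ as a function of $t$. The part of the potential where $N(r)\ll\Xi$ cannot produce frequencies of order $\Xi$ in $t$. The remaining part is controlled by its $L^2$ norm along Denisov's pencil $s={\rm const}$.

The coupling $t=0$ is regular, and we may replace $V$ by $-V$, so it suffices to consider $t>0$. Take integers $R>n$. Let $\Pi_R$ be the projection on the first $R$ coordinates, $V_R=\Pi_RV\Pi_R\chi_{[0,R]}$, and let $L_R(t)$ be the corresponding operator. For a unit vector $\e\in{\rm Ran}\,\Pi_R$, consider the finite-dimensional problem
\begin{equation}\label{bvp}
-u''+tV_Ru=k^2u-2ik\delta_n\e,\qquad u(0)=0,\qquad u'=iku\ \text{ for } r>R,
\end{equation}
where $\delta_n$ is the point mass at $n$. Write $u=e^{ik(r-n)}(a+b)$ and $u'=ike^{ik(r-n)}(a-b)$. Values at $r=n$ will mean right limits. For $r\ne n$,
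\begin{equation}\label{ab}
a'=-isV_R(a+b),\qquad b'=-2ikb+isV_R(a+b),
\end{equation}
and $b=0$ for $r\ge R$. The flux $F=\|a\|^2-\|b\|^2$ satisfies
\begin{equation}\label{flux}
\begin{gathered}
F'=-4\Im k\,\|b\|^2+2\Im s\,\la V_R(a+b),a+b\ra,\\
F(0)=0,\qquad F(n)-F(n-0)=2\Re\la u(n),\e\ra .
\end{gathered}
\end{equation}
Define $U$ by $U'=-isV_RU$, $U(n)=I$, and put
\[
\Phi_r=\la U^{-1}(r)a(r),\e\ra\quad(r\ge n),\qquad \eta(r)=\int_r^\infty v^2 .
\]
Then $\Phi_r=\Phi_R$ for $r\ge R$. We use the parameters
\begin{equation}\label{par}
k=e^{\kappa+i\theta},\quad t=e^{\tau+i\nu\theta},\qquad(\kappa,\tau)\in S,\quad0\le\theta\le\theta_0,\quad-\nu_0\le\nu\le1,
\end{equation}
where $S$ is a fixed compact rectangle. Constants may depend on $S$ and $v$, but not on $n,R,\e,\theta$.

\begin{lemma}\label{apriori}
There are $\theta_0,\nu_0,n_0>0$ such that for $n\ge n_0$ the problem \eqref{bvp} has a unique solution, holomorphic in $(k,t)$ near the points \eqref{par}. For $\theta>0$,
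\begin{equation}\label{growth}
\|u(n)\|+\|a(n)\|\le C\theta^{-1},\qquad|\Phi_r|\le C\theta^{-3/2}\exp\Big(C\theta\int_n^rv\Big).
\end{equation}
For fixed $\theta>0$, both $u(n)$ and $a(n)$ tend to $\e$ as $n\to\infty$, uniformly in $R$ and on $S$.
\end{lemma}

\begin{proof}
Let $\theta>0$ and $(L_R(t)-k^2)\psi=f$, $\psi\in H^1_0$. Then
\[
e^{-i\nu\theta}\|\psi'\|_2^2+e^\tau(V_R\psi,\psi)-e^{2\kappa+i(2-\nu)\theta}\|\psi\|_2^2=e^{-i\nu\theta}(f,\psi).
\]
As $|(V_R\psi,\psi)|\le\|v\|_2\|\psi\|_\infty\|\psi\|_2$, the real part gives $\|\psi'\|_2^2\le C\|\psi\|_2^2+C|(f,\psi)|$. The imaginary part gives $c\theta\|\psi\|_2^2\le\nu_0\theta\|\psi'\|_2^2+|(f,\psi)|$. Hence, for small $\nu_0$,
\begin{equation}\label{res}
\|\psi\|_{H^1}\le C\theta^{-1}\|f\|_{H^{-1}} .
\end{equation}
This proves uniqueness for $\theta>0$. For $\theta=0$, a solution of the homogeneous problem has $F\equiv0$, so $a(R)=0$ and $u=0$. Existence and holomorphy follow because the problem is finite-dimensional.

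By \eqref{ab}, $E=\|a\|^2+\|b\|^2$ changes by a bounded factor on unit intervals in $[n,\infty)$. With \eqref{res}, this gives the first bound in \eqref{growth}. The free solution $u_0=(e^{ik|r-n|}-e^{ik(r+n)})\e$ satisfies $\|V_Ru_0\|_2\to0$ as $n\to\infty$. So $u-u_0\to0$ in $H^1$ by \eqref{res}, and then in $H^2$ by the equation. This proves the last claim.

For integers $l\ge n$, let $v_l,B_l,E_l$ be the integrals of $v,\|b\|^2,E$ over $[l,l+1]$. All $v_l$ are small if $n_0$ is large. Since $|\Im s|\le C\theta$, \eqref{flux} gives $F\le F(l)+C\theta v_lE_l$ on this interval. Integrating $E=F+2\|b\|^2$, we get $E_l\le2(F(l)+2B_l)$. Using \eqref{flux} once more,
\[
F(l+1)+2\Im k\,B_l\le(1+C\theta v_l)F(l).
\]
As $F\ge0$ beyond $R$, all $F(l)$ are nonnegative. Therefore $F(l)\le F(n)\exp(C\theta\int_n^lv)$ and $E_l\le CF(l)/\theta$. It remains to use $F(n)\le C\theta^{-2}$ and $\|U^{-1}(r)\|\le\exp(C\theta\int_n^rv)$.
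\end{proof}

For $\nu=1$, the number $s$ is real and we have better estimates.

\begin{lemma}\label{pencil}
Let $\nu=1$, $\theta>0$, $r\ge n$, $\Xi>0$. Then $|\Phi_R-\Phi_r|\le D_r\|a(r)\|$, where
\begin{equation}\label{dr}
D_r^2\le\min\big(4,\,C\eta(r)/\theta\big),\qquad\int_SD_r^2\,d\kappa\,d\tau\le C\eta(r).
\end{equation}
Moreover, for every $\tau$,
\begin{equation}\label{avg}
\frac1\Xi\int_r^{r+\Xi}\|a\|^2\le\Big(1+\frac{C}{\theta\Xi}\Big)F(n),\qquad\int_{(\kappa,\tau)\in S}F(n)\,d\kappa\le C .
\end{equation}
\end{lemma}

\begin{proof}
We will use a consequence of the Poisson representation. If $h\ge0$ is harmonic in $\C^+$, then $\int h(e^{\kappa+i\theta})d\kappa\le Ch(i)$ over any fixed bounded range of $\kappa$, uniformly in $\theta\in(0,\theta_0]$.

We may assume $r<R$ in \eqref{dr}. Fix real $s$ and let $k\in\C^+$ be arbitrary. On solutions of \eqref{ab} with $b(R)=0$, the flux decreases, so $\|a(r)\|\ge\|a(R)\|$. Hence $U^{-1}(r)a(r)\mapsto U^{-1}(R)a(R)$ is a well-defined contraction $Z(k)$, analytic in $k$. We take $D_r=\|(Z^*-1)\e\|$. Then $D_r^2\le2\Re\zeta$, where $\zeta(k)=1-\la Z\e,\e\ra$. For the solution with $a(r)=U(r)\e$, the identity $(U^{-1}a)'=-isU^{-1}V_Rb$ and \eqref{flux} give
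\[
|\zeta|^2\le s^2\eta(r)\int_r^R\|b\|^2,\qquad4\Im k\int_r^R\|b\|^2\le1-\|Z\e\|^2\le2|\zeta| .
\]
Thus $|\zeta|\le s^2\eta(r)/(2\Im k)$, which is the first bound in \eqref{dr}. For the second, apply the Poisson estimate to $\Re\zeta$ with $\tau-\kappa$ fixed, and integrate in $\tau-\kappa$.

Return to the solution of \eqref{bvp}. We have $\|a\|^2\le F(n)+\|b\|^2$ and $4\Im k\int_n^\infty\|b\|^2\le F(n)$, which is the first bound in \eqref{avg}. Next, let
\[
M(z)=\big((e^{-i\theta}L(0)+e^\tau V_R-z)^{-1}\delta_n\e,\delta_n\e\big),\qquad z\in\C^+ .
\]
The computation that led to \eqref{res} shows that $M$ is well defined and analytic, $\Im M\ge0$, and $|M(i)|\le C$. Since $F(n-0)\le0$,
\[
F(n)\le2\Re\la u(n),\e\ra=4e^\kappa\Im M(e^{2\kappa+i\theta}),
\]
and the Poisson estimate applies again.
\end{proof}

The next lemma is the usual contour shift with an almost analytic cutoff.

\begin{lemma}\label{shift}
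Let $W$ be smooth and supported in $S$. Let $\Psi_\theta(\kappa,\tau)=\Psi(\kappa+i\theta,\tau+i\nu\theta)$, where $\Psi$ is holomorphic near these points for $0\le\theta\le\theta_1\le\theta_0$. Then
\[
\Big|\int_S\Psi_0W\Big|\le C_W\int_S|\Psi_{\theta_1}|+C_W\int_0^{\theta_1}\theta^4\int_S|\Psi_\theta|\,d\theta .
\]
For $\nu=0$, this also holds with $\tau$ fixed.
\end{lemma}

\begin{proof}
Put $\partial=\partial_\kappa+\nu\partial_\tau$ and $W_\theta=\sum_{p=0}^4(i\theta\partial)^pW/p!$. Since $\partial_\theta\Psi_\theta=i\partial\Psi_\theta$, integration by parts gives $\frac{d}{d\theta}\int\Psi_\theta W_\theta=-\frac{\theta^4}{4!}\int\Psi_\theta(i\partial)^5W$.
\end{proof}

Fix $w,\chi\in C_c^\infty(\R)$ with $w\ge0$, $\int w=1$. Choose $S$ to contain the support of $W=w(\kappa)\chi(\tau)$. For $\theta=0$, define
\[
G_r(\tau)=\chi(\tau)\int\Phi_r\,w\,d\kappa .
\]

\begin{lemma}\label{sob}
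The functions $G_R$ are bounded in $H^{(1-\alpha)/2}(\R)$ uniformly in $R>n\ge n_0$. As $n\to\infty$,
\begin{equation}\label{lim}
\hat G_R(\xi)\to\hat\chi(\xi),\qquad\int\|a(R)\|^2w\,d\kappa\to2,
\end{equation}
uniformly in $R>n$, in bounded $\xi$, and in $\tau\in{\rm supp}\,\chi$.
\end{lemma}

\begin{proof}
For $\theta=0$, \eqref{flux} gives
\begin{equation}\label{mass}
\|a(R)\|^2=2\Re\la u(n),\e\ra .
\end{equation}
Apply Lemma \ref{shift} with $\nu=0$ to $\la u(n),\e\ra-1$. By Lemma \ref{apriori} and dominated convergence, the integral in \eqref{lim} is bounded and tends to $2$. In particular $|G_R|\le C$, which is the required bound if $\alpha=1$. Next take $\nu=1$ and $\Psi=(\Phi_R-1)e^{-i\xi\tau}$. We have
\[
|\Phi_R-1|\le D_n\|a(n)\|+\|a(n)-\e\| .
\]
This is at most $C/\theta$ and tends to zero for fixed $\theta$, so the first limit follows.

Let $\alpha<1$, let $c_1>0$ be a small constant, and let $\Xi$ be a large power of two. Choose $r_0\in[n,R]$ with $\int_n^{r_0}v=c_1\Xi$, or $r_0=R$ if there is no such point. For $r_0\le r\le r_0+\Xi$,
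\[
\int_n^rv\le c_1\Xi+\|v\|_2\sqrt\Xi\le2c_1\Xi .
\]
For these $r$ and $\Xi\le|\xi|\le2\Xi$, apply Lemma \ref{shift} to $\Psi=\Phi_re^{-i\xi\tau}$ with $\nu=-\nu_0\,{\rm sgn}\,\xi$ and $\theta_1=\theta_0$. By \eqref{growth}, $|\Psi_\theta|\le C\theta^{-3/2}e^{-\nu_0\Xi\theta/2}$ if $c_1$ is small. Hence
\begin{equation}\label{near}
|\hat G_r(\xi)|\le C\Xi^{-3}.
\end{equation}
Now let $\|g\|_2=1$, with $\hat g$ supported in $\Xi\le|\xi|\le2\Xi$, and take
\[
\Psi=g(\tau)\,\frac1\Xi\int_{r_0}^{r_0+\Xi}(\Phi_R-\Phi_r)\,dr,\qquad\nu=1,\qquad\theta_1=1/\Xi .
\]
If $r_0=R$, then $\Psi=0$. Otherwise, Cauchy--Schwarz, Lemma \ref{pencil}, and $\|g(\cdot+i\theta)\|_2\le e^2$ give
\[
\int_S|\Psi_\theta|\le C\eta(r_0)^{1/2}\Big(\frac1{\theta\Xi}\int_SF(n)|g(\tau+i\theta)|^2\Big)^{1/2}\le C\Big(\frac{\eta(r_0)}{\theta\Xi}\Big)^{1/2},
\]
so $|\int\Psi_0W|\le C\eta(r_0)^{1/2}$. Together with \eqref{near}, this yields
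\[
\int_{\Xi\le|\xi|\le2\Xi}|\hat G_R|^2\,d\xi\le C\Xi^{-5}+C\int_{\{N(r)\ge c_1\Xi\}}v^2\,dr .
\]
Multiply by $\Xi^{1-\alpha}$ and sum over $\Xi$. The result is at most $C(1+\cD_\alpha(V))$. The low frequencies are covered by $|G_R|\le C$.
\end{proof}

{\it Proof of Theorem \ref{t1}.} Fix $w$ as above and an integer $d$, and put
\[
\mathfrak m(\tau)=\int\min\big(m(e^{2\kappa},e^\tau),d\big)\,w(\kappa)\,d\kappa .
\]
We claim that $\{\mathfrak m<d/4\}$ has zero $\alpha$-capacity. If not, it carries a compactly supported probability measure $\mu$ of finite energy. Take $\chi=1$ on its support. By Lemma \ref{sob} and Plancherel, $\int G_R\,d\mu\to1$ as $n\to\infty$, uniformly in $R$.

For $\e\in{\rm Ran}\,\Pi_d$ and $\theta=0$, let $B_R\e=\Pi_dU^{-1}(R)a(R)$. This defines a $d\times d$ matrix $B_R(\kappa,\tau)$ whose diagonal entries are the functions $\Phi_R$ for the coordinate vectors. Fix $n$ so large that, for all $R>n$,
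\begin{equation}\label{tr}
\Re\iint\tr B_R\,w\,d\kappa\,d\mu\ge0.9\,d
\end{equation}
and the integral in \eqref{lim} is at most $3$.

Fix $\tau\in{\rm supp}\,\mu$. By \eqref{mass}, $\|a(R)\|^2dk/(2\pi)$ is the spectral measure of $\delta_n\e$ for $L_R(t)$, written in the variable $k>0$. Up to the factor $\lambda^2+1$, that is the spectral measure of the $L^2$ vector $(L_R(t)-i)^{-1}\delta_n\e$. By the resolvent identity, these vectors converge as $R\to\infty$, and $L_R(t)\to L(t)$ in the strong resolvent sense. Thus the quadratic forms $\e\mapsto\|a(R)\|^2d\kappa$ converge weakly to a matrix measure $\Sigma$. Its a.c. density $\Sigma'$ has rank at most $\min(m,d)$ a.e., and $\int w\,d(\tr\Sigma)\le3d$.

Since $\|B_R\e\|\le\|a(R)\|$, the $B_R$ are bounded in $L^2_{\rm loc}(d\kappa)$. Every weak limit $B$ satisfies $B^*B\,d\kappa\le d\Sigma$, and therefore $B^*B\le\Sigma'$ a.e. From $|\tr B|^2\le{\rm rank}\,B\cdot\tr B^*B$ we obtain
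\[
\limsup_{R\to\infty}\Big|\int\tr B_R\,w\,d\kappa\Big|\le(3d\,\mathfrak m(\tau))^{1/2}\le\frac{\sqrt3}2\,d\qquad\text{for $\mu$-a.e. }\tau .
\]
These integrals are uniformly bounded, so Fatou's lemma gives a contradiction with \eqref{tr}. The claim is proved.

Now let $d$ run over $\mathbb N$, and let $w$ run over a countable family that approximates in $L^1$ the normalized indicators of all intervals. For $t$ outside a set of zero $\alpha$-capacity, we get $m(\lambda,t)\ge d/4$ for a.e. $\lambda>0$ and every $d$. \hfill$\Box$

\medskip
{\bf Remark.} If $\int\la r\ra^\beta v^2dr<\infty$ with $0\le\beta<1/3$, then $N(r)\le C\la r\ra^{(1-\beta)/2}$, and the theorem applies with $\alpha=(1-3\beta)/(1-\beta)$.

\section{Potentials with prescribed exceptional coupling constants}

In this section and the next, we prove that Theorem \ref{t1} is sharp.

\begin{theorem}\label{t2}
Let $0<\alpha\le1$, and let $K\subset\R\setminus\{0\}$ be a $\sigma$-compact set of zero $\alpha$-capacity. There is a bounded real symmetric $V$ with $\cD_\alpha(V)<\infty$ such that $\sigma_{ac}(L(t))=\emptyset$ for all $t\in K$.
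\end{theorem}

\begin{theorem}\label{t3}
Let $1/2<\gamma<2/3$ and $\alpha=(2-3\gamma)/(1-\gamma)$. If $v(r)\le C\la r\ra^{-\gamma}$, then $\dim_H\cE(V)\le\alpha$. There is $V$ with $v(r)\le\la r\ra^{-\gamma}$ such that $\sigma_{ac}(L(t))=\emptyset$ for all $t$ in a compact set of dimension $\alpha$.
\end{theorem}

Thus a compact set $K\not\ni0$ lies in $\cE(V)$ for some $V$ with $\cD_\alpha(V)<\infty$ if and only if it has zero $\alpha$-capacity. By inner regularity, a finite measure on $\R\setminus\{0\}$ vanishes on all these $\cE(V)$ if and only if it vanishes on all sets of zero $\alpha$-capacity. In particular, Lebesgue measure is optimal in Denisov's theorem, and his conjecture on all $t$ fails.

We use a sequence of barriers, as in \cite{ss,ls}. Each barrier first sorts the wave into channels and then reflects it by periodic potentials. A geometric form of this principle, with angular lenses, appears in \cite{by}, as does the use of compactly supported approximate solutions. Here the sorting is by $s$, and one barrier has to serve a whole set of couplings.

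Let $Q$ be a compactly supported real symmetric matrix potential, and let $k,t>0$. From now on we write solutions of $-u''+tQu=k^2u$ as $u=e^{ikr}a+e^{-ikr}b$, $u'=ik(e^{ikr}a-e^{-ikr}b)$. Then
\begin{equation}\label{amp}
a'=-isQ(a+e^{-2ikr}b),\qquad b'=isQ(e^{2ikr}a+b).
\end{equation}
Let $a_-,b_-$ and $a_+,b_+$ be the values to the left and to the right of the support. The transfer matrix $(a_-,b_-)\mapsto(a_+,b_+)$ preserves $\|a\|^2-\|b\|^2$, so the scattering matrix $(a_-,b_+)\mapsto(a_+,b_-)$ is unitary. It follows that if two flux-preserving transfer matrices differ by $\epsilon$, their scattering matrices differ by $O(\epsilon)$.

Fix $\epsilon_*\in(0,1/20)$. For $\alpha<1$ in Theorem \ref{t2}, it will be the number from Lemma \ref{peak}. Call a compact subset of $(0,\infty)$ {\it short} if its maximum is at most $1+\epsilon_*$ times its minimum. For a short set $K$ and a short interval $J$, the values of $s$ with $t\in K$, $k\in J$ lie in
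\[
I_*=[s_*,(1+3\epsilon_*)s_*],\qquad s_*=\min K/(2\max J).
\]

\begin{definition}
A bounded potential $Q$ as above, together with a real unit vector $\e$, is an {\it $\epsilon$-barrier} for $(K,J)$ if the following holds. For every $t\in K$ and all $k$ in a subset of $J$ of measure at least $|J|/100$, there are a number $|\rho|=1$ and a solution with
\[
\|a_--\e\|+\|b_--\rho\e\|+\|a_+\|+\|b_+\|\le\epsilon .
\]
A {\it width} of the barrier is a number that bounds both the length of the convex hull of ${\rm supp}\,Q$ and the integrals of $\|u\|^2$ over it for these solutions.
\end{definition}

This property is invariant under translations of $Q$, and a finite width always exists.

Suppose that $K$ is a countable union of sets $\pm K_i$ with $K_i$ short. List all pairs $(\pm K_i,J)$, where $J$ is a short interval with rational endpoints, so that each occurs infinitely often. Start with $\cH_1=\C$, $r_1=1$, and $V=0$ on $[0,1]$. Suppose $V$ is defined on $[0,r_n]$ and acts in a finite-dimensional space $\cH_n$. Take a barrier $(Q_n,\e_n)$ in $\C^{p_n}$, $p_n\ge2$, for the $n$-th pair $(K_i,J)$, and a width $\ell_n\ge r_n$. Put
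\[
\cH_{n+1}=\cH_n\otimes\C^{p_n},\qquad r_{n+1}=r_n+3\ell_n,
\]
and identify $\cH_n$ with $\cH_n\otimes\e_n$. Place $\pm I\otimes Q_n$, with the sign of the pair, in the middle third of $[r_n,r_{n+1}]$. Each piece is extended by zero to the closure of $\bigcup\cH_n$, which we identify with $\ell^2$.

\begin{lemma}\label{crit}
There are $\epsilon_n>0$, depending only on $n$, the $n$-th pair, and the restriction of $V$ to $[0,r_n]$, with the following property. If each $Q_n$ is an $\epsilon_n$-barrier and $v\in L^2$, then $\sigma_{ac}(L(t))=\emptyset$ for all $t\in K$.
\end{lemma}

\begin{proof}
Let $(\pm K_i,J)$ be the $n$-th pair, $t\in\pm K_i$, $k\in J$, $\epsilon_n\le1/n$, and $\delta=\epsilon_n/\ell_n$. Take $f\in L^2([0,r_n],\cH_n)$ with $\|f\|_2\le1$, and put
\[
\psi=(L(t)-k^2-i\delta)^{-1}f,\qquad\cI_n(k)=\Im(\psi,f)=\delta\|\psi\|_2^2 .
\]
Let $\psi_1$ be the projection of $\psi$ on $\cH_n$, and $X=\max_{[0,r_n]}(\|\psi_1\|+\|\psi_1'\|)$.

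On $[0,r_n]$, $\psi_1$ solves the same equation as $\psi$. It is determined by $\psi_1'(0)$, or equivalently by $\int_0^h\psi_1$ for a small fixed $h$. The coordinates of this integral are matrix elements of the resolvent. They obey Kolmogorov's inequality, which holds for every self-adjoint $L$:
\[
|\{\lambda:|((L-\lambda-i\delta)^{-1}f,f')|>M\}|\le C\|f\|_2\|f'\|_2/M .
\]
Hence $X\le M_n$ outside a set of $k$ of measure $1/n$, where $M_n$ depends only on the data listed in the lemma.

Let $k$ belong to the set from the definition of a barrier. In the two outer thirds of $[r_n,r_{n+1}]$, modify the barrier solution by cutoffs varying on the scale $\ell_n$. We get a function $\varphi$ on $[r_n,\infty)$ that equals $(e^{ikr}+\rho e^{-ikr})\e_n$ near $r_n$ and vanishes beyond $r_{n+1}$. For every unit vector $x\in\cH_n$,
\[
\|\varphi\|_2\le C\ell_n^{1/2},\qquad\|(L(t)-k^2)(x\otimes\varphi)\|_{L^2(r_n,\infty)}\le C\epsilon_n\ell_n^{-1/2},
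\]
with $C=C(J)$. Let $a,b$ be the amplitudes of $\psi_1$ at $r_n$. Green's formula for $\psi$ and $x\otimes\varphi$ on $[r_n,\infty)$ gives
\[
\|a-\bar\rho b\|\le C\|\psi\|_2(\delta\ell_n^{1/2}+\epsilon_n\ell_n^{-1/2})\le C(\epsilon_n\cI_n)^{1/2}.
\]
Green's formula for $\psi_1$ on $[0,r_n]$ then gives
\[
\cI_n=\delta\int_0^{r_n}\|\psi_1\|^2+k(\|a\|^2-\|b\|^2)\le\epsilon_nX^2+CX(\epsilon_n\cI_n)^{1/2},
\]
so $\cI_n\le C\epsilon_nX^2$. Choose $\epsilon_n$ with $C\epsilon_nM_n^2\le1/n$. Then $\cI_n\le1/n$ on a subset of $J$ of measure at least $|J|/100-1/n$.

Now fix $t\in K$ and $f$ as above, for some value of $n$. Such $f$ is admissible at all later steps. For a.e. $k$, $\cI_n(k)\to\pi\sigma_f'(k^2)$, where $\sigma_f$ is the spectral measure of $f$. Thus $\sigma_f'(k^2)$ vanishes on at least one hundredth of every short rational interval, and hence a.e. by the Lebesgue density theorem. Multiples of these $f$ are dense, so there is no a.c. spectrum on $\R^+$. Finally, $V$ is relatively compact, since $v\in L^2$ and $V$ acts in a finite-dimensional space on each $[0,r_n]$. So the negative spectrum is discrete.
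\end{proof}

The sorting is done by the following matrices.

\begin{lemma}\label{label}
Let $I\subset(0,\infty)$ be a compact interval. For each $n\in\mathbb N$, there are real symmetric matrices $P,Y,\Theta$ and a real unit vector $\omega$ such that $\|P\|\le Cn$, $\sigma(Y)\subset I$, $\Theta^2=1$, $\Theta Y=Y\Theta$, $\Theta e^{ixP}\omega=e^{-ixP}\omega$, and
\begin{equation}\label{conc}
\big\|(Y-x)\la n(Y-x)\ra^2e^{\pm ixP}\omega\big\|\le C/n,\qquad x\in I .
\end{equation}
Moreover, for every vector-valued function $H$,
\begin{equation}\label{samp}
\Big\|\int_\R e^{ixP}\omega\otimes H(x)\,dx\Big\|^2\le\frac Cn\int_\R\|H(x)\|^2\la x\ra^2dx .
\end{equation}
The constants depend only on $I$.
\end{lemma}

\begin{proof}
Take $h=\pi/(2\max I)$ and coordinates indexed by $|l|\le n$. Let $P$ multiply the $l$-th coordinate by $hl$, and let $\Theta$ map $l$ to $-l$. Let $\omega_l$ be proportional to $\phi(l/n)$, where $\phi\in C_c^\infty(-1,1)$ is even and nonnegative, and $\phi(0)>0$. The vectors
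\[
\mathbf y=(2n+1)^{-1/2}(e^{-iyhl})_l,\qquad y\in\frac{2\pi}{h(2n+1)}\{-n,\dots,n\},
\]
form an orthonormal basis. Let $Y$ multiply $\mathbf y$ by the point of $I$ nearest to $|y|$. Both $\Theta$ and conjugation send $y$ to $-y$, so $Y$ is real and commutes with $\Theta$. Summation by parts gives $|\la e^{\pm ixP}\omega,\mathbf y\ra|\le C\la n(y\pm x)\ra^{-5}$, and \eqref{conc} follows. The left side of \eqref{samp} equals $\sum\omega_l^2\|\hat H(-hl)\|^2\le Cn^{-1}\|\hat H\|_{H^1}^2$.
\end{proof}

We need two kinds of potentials. A {\it prism} is the constant potential $P/\ell$ on an interval of length $\ell\gg n^2$. By Lemma \ref{aver}, its transfer matrix is
\begin{equation}\label{prism}
{\rm diag}(e^{-isP},e^{isP})+O(n^2/\ell).
\end{equation}
A {\it grating} is a potential $2g\cos(2\phi(r))\Theta$ on an interval of length $\ell$. Here $\Theta$ is a real symmetric involution, $\phi$ is continuous, and $\phi'$ is a monotone step function with values in a fixed compact subset of $(0,\infty)$. The functions $e^{2i\phi}$ and $e^{2i(\phi+kr)}$ have bounded primitives. Discarding them and their conjugates in \eqref{amp}, we obtain a {\it model} system, which preserves the flux. Its solutions are spanned by $a=e^{i(\phi-kr)}\tilde a\,x$, $b=e^{-i(\phi-kr)}\tilde b\,\Theta x$, where $x$ is a constant vector and
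\begin{equation}\label{dirac}
\tilde a'=i\Delta\tilde a-isg\tilde b,\qquad\tilde b'=-i\Delta\tilde b+isg\tilde a,\qquad\Delta=k-\phi' .
\end{equation}
If the propagators of \eqref{dirac} are bounded by $\Gamma$, Lemma \ref{aver} shows that the true and the model transfer matrices differ by
\begin{equation}\label{err}
O\big(\Gamma^2(|g|+g^2\ell)\big),
\end{equation}
provided this quantity is small.

\begin{lemma}\label{single}
Let $K$ and $J$ be short, $|K|=0$, and $\epsilon>0$. For all small $\delta$, there is an $\epsilon$-barrier for $(K,J)$ with $\|Q\|\le2g$ and width $C/(g\delta)$, where $g=\delta|K_\delta|$ and $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
Let $A,B$ be large numbers, to be fixed below. Apply Lemma \ref{label} with $I=I_*$ and $n=\lceil B/\delta\rceil$. The barrier begins with a prism of length $Cn/g$, so that its height is at most $g$. The error in \eqref{prism} is $O(B|K_\delta|)$.

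Cut $I_*$ into intervals $I_l$ of length $\delta$, the last one possibly shorter. For each $l$, let $x_1<\dots<x_p$ be the points of $16s_*g\mathbb Z$ within distance $s_*g/4$ of the set $\{t/(2y):t\in K,\,y\in I_l\}$. This set lies in a dilate of $K_{C\delta}$, so $p\le C|K_\delta|/g$. On the spectral subspace of $Y$ for $I_l$, let the prism be followed by the grating in which $\phi'$ takes the values $x_1,\dots,x_p$ on consecutive intervals of length $A/g$. Its length is at most $CA/(g\delta)$.

For constant $\Delta\ne0$, the system \eqref{dirac} conserves
\[
|\tilde a|^2+|\tilde b|^2-2(sg/\Delta)\Re(\tilde a\,\overline{\tilde b}).
\]
We have $|\Delta|\ge2sg$ on all steps except at most one, and $sg/\Delta$ is monotone where $\Delta$ has constant sign. Therefore the propagators before and after the exceptional step are bounded by an absolute constant. Hence $\Gamma\le Ce^{CA}$, and \eqref{err} is $O(e^{CA}|K_\delta|)$.

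Given $t\in K$, consider those $k\in J$ for which $s$ is in the middle half of some $I_l$ of full length and ${\rm dist}(k,16s_*g\mathbb Z)\le s_*g/4$. As $\delta\to0$ and $g/\delta\to0$, their measure tends to $|J|/64$, uniformly in $t$. For such $k$, the $l$-th grating has a step with $|\Delta|\le sg/2$. On that step, \eqref{dirac} has the solution
\[
e^{-\varkappa r}\big(1,(\Delta-i\varkappa)/(sg)\big),\qquad\varkappa=(s^2g^2-\Delta^2)^{1/2}\ge sg/2 .
\]
Its flux is zero. So the model transfer matrix of this grating maps $(x,\rho\Theta x)$, for some $|\rho|=1$, to a vector of norm $O(e^{-cA}\|x\|)$.

Start with $a_-=\omega$, $b_-=\rho\omega$. After the prism, the amplitudes are $(x,\rho\Theta x)+O(B|K_\delta|)$ with $x=e^{-isP}\omega$. By \eqref{conc}, $x$ is within $C/B$ of the $l$-th spectral subspace. Thus
\[
\|a_+\|+\|b_+\|\le Ce^{-cA}+Ce^{CA}(B^{-1}+B|K_\delta|).
\]
Choose $A$, then $B$, and then let $\delta$ be small. The solution is bounded by $Ce^{CA}$, which gives the stated width.
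\end{proof}

{\it Proof of Theorem \ref{t2} for $\alpha=1$.} Use the barriers of Lemma \ref{single} in Lemma \ref{crit}. They satisfy $\int\|Q\|^2\le C|(K_i)_\delta|$. At the $n$-th step, take $\delta$ so small that this is below $2^{-n}$ and $\|Q\|\le1$. \hfill$\Box$

\medskip
{\it Proof of Theorem \ref{t3}.} Note that $(1-\alpha)(1-\gamma)=2\gamma-1$. If $v\le C\la r\ra^{-\gamma}$, then $N\le C\la r\ra^{1-\gamma}$, and $\cD_{\alpha'}(V)<\infty$ for every $\alpha'\in(\alpha,1]$. Theorem \ref{t1} gives the upper bound.

Let $K$ be a short symmetric Cantor set whose $p$-th generation consists of $2^p$ intervals of length $c(p+1)^{-1}2^{-p/\alpha}$. Then $\dim_HK=\alpha$ and $|K_\delta|=o(\delta^{1-\alpha})$. Use Lemmas \ref{crit} and \ref{single} again. If $\delta$ is small, the $n$-th barrier lies in $r\le C/(g\delta)$, and on it
\[
v(r)\la r\ra^\gamma\le Cg(g\delta)^{-\gamma}=C(|K_\delta|\delta^{\alpha-1})^{1-\gamma}\le1 .
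\]
This completes the proof. \hfill$\Box$

\section{Barriers for sets of zero capacity}

Let $0<\alpha<1$. To reach the capacity threshold, we need a barrier that works on many scales at once. It moves the wave, by one small rotation on each dyadic scale, into a state that records the value of $k$. Such a state is cheap to reflect, because each of its channels needs a grating of only one frequency. The angles of rotation add up, while their contributions to $\cD_\alpha$ are quadratic.

We first choose the angles. As in Carleson's construction of peak functions \cite{car52}, they come from equilibrium potentials. Put $\beta=(1+\alpha)/2$. For a positive measure $\mu_j$, define
\[
m_j(t)=2^{j\alpha}\int\frac{d\mu_j(x)}{\la2^j(t-x)\ra^2},\quad\Lambda_j(t)=2^j\int\frac{m_j^2(x)\,dx}{\la2^j(t-x)\ra^\beta},\quad E_j=\int m_j^2(t)\la t\ra^2dt .
\]
Directly from these definitions,
\begin{equation}\label{slow}
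m_j(t')\le m_j(t)\la2^j(t-t')\ra^2,\quad\Lambda_j(t')\le\Lambda_j(t)\la2^j(t-t')\ra,\quad m_j^2\le C\Lambda_j .
\end{equation}

\begin{lemma}\label{peak}
There is $\epsilon_*=\epsilon_*(\alpha)>0$ with the following property. Let $K\subset(0,\infty)$ be compact and of zero $\alpha$-capacity, let $\varepsilon>0$ be small, and let $\eta>0$, $j_0\in\mathbb N$. There are measures $\mu_j$ and Schwartz functions $f_j$, $j_0\le j\le j_1$, such that:

{\rm(a)} ${\rm supp}\,\hat f_j\subset[(1+6\epsilon_*)2^{j-1},(1-6\epsilon_*)2^j]$ and $|f_j|+2^{-j}|f_j'|\le Cm_j$;

{\rm(b)} $\sum m_j\le C\varepsilon^{-1/2}$ and $\sum\Lambda_j\le C\varepsilon^{1/2}$ on $\R$, and $\Lambda_j(t)\le C2^{j(\alpha-\beta)}$ for $t\le0$;

{\rm(c)} $\sum2^{j(1-\alpha)}E_j\le\eta$;

{\rm(d)} for $t\in K$, the recursion
\begin{equation}\label{rot}
\begin{bmatrix}z_j\\ z_j'\end{bmatrix}=\exp\begin{bmatrix}0&-f_j(t)\\ \overline{f_j(t)}&0\end{bmatrix}\begin{bmatrix}z_{j-1}\\ z_{j-1}'\end{bmatrix},\qquad z_{j_0-1}=1,\quad z'_{j_0-1}=0,
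\end{equation}
ends with $|z'_{j_1}|\ge1-C\varepsilon$.

The constants depend only on $\alpha$ and $K$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\int\psi(\xi)\xi^{\alpha-1}e^{ix\xi}d\xi$ and $\mathcal K(x)=\sum_{j\in\mathbb Z}2^{j\alpha}\Psi(2^jx)$. For $\psi=\chi_{[1/2,1]}$, we have $\Re\mathcal K(x)=\Gamma(\alpha)\cos(\pi\alpha/2)|x|^{-\alpha}$. Approximate this indicator in $L^1$ by functions $\psi\in C_c^\infty(1/2,1)$ of uniformly bounded variation. Then $|\Psi(x)|\le C\la x\ra^{-1}$ uniformly, so the kernels $\mathcal K$ converge uniformly on $1\le|x|\le2$. Since $\mathcal K(2x)=2^{-\alpha}\mathcal K(x)$, we can fix a smooth $\psi$ with $\Re\mathcal K(x)\ge c|x|^{-\alpha}$. Its support determines $\epsilon_*$.

The capacities of the sets $K_\delta$ tend to zero. By Frostman's theorem \cite{car,lan}, $K_\delta$ carries a measure whose mass is its capacity and whose Riesz potential is at most $2^\alpha$ on $\R$ and at least $1$ a.e. on $K_\delta$. Mollifying, we get measures $\mu$ with smooth density and arbitrarily small mass $\|\mu\|$, supported arbitrarily close to $K$, such that
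\[
\int|t-x|^{-\alpha}d\mu(x)\le2\ \text{ on }\R,\qquad\int|t-x|^{-\alpha}d\mu(x)\ge1\ \text{ on }K .
\]
We divide the indices into $M=\lceil\varepsilon^{-3/2}\rceil$ consecutive blocks. For each block, we choose one such $\mu$ and a continuous function $\vartheta$ with $|\vartheta|\le1$, and put
\[
\mu_j=\varepsilon\mu,\qquad f_j(t)=2^{j\alpha}\int\Psi(2^j(t-x))\vartheta(x)\,d\mu_j(x).
\]
Then (a) holds. Since $\sum_j2^{j\alpha}\la2^jx\ra^{-2}\le C|x|^{-\alpha}$, the sum of $m_j$ over a block is at most $C\varepsilon$. From
\[
\la x-y\ra^{-2}\la x-y'\ra^{-2}\le C\la y-y'\ra^{-2}(\la x-y\ra^{-2}+\la x-y'\ra^{-2})
\]
we obtain, for $\beta'=\beta$ and for $\beta'=0$,
\begin{equation}\label{wolff}
2^j\int\frac{m_j^2(x)\,dx}{\la2^j(t-x)\ra^{\beta'}}\le C2^{j\alpha}\int\frac{m_j(x)\,d\mu_j(x)}{\la2^j(t-x)\ra^{\beta'}} .
\end{equation}
As $2^{j\alpha}\la2^jx\ra^{-\beta}\le|x|^{-\alpha}$, the sum of $\Lambda_j$ over a block is at most $C\varepsilon^2$. For $t\le0$, the distance from $t$ to ${\rm supp}\,\mu$ is bounded below, and \eqref{wolff} gives the remaining bound in (b). Away from $K_1$, we have $m_j(t)\le C2^{j(\alpha-2)}\|\mu\|\la t\ra^{-2}$. Together with \eqref{wolff} for $\beta'=0$, this shows that a block contributes at most $C\|\mu\|$ to (c). So (c) holds if the masses are small.

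Suppose the first index $j'$ of a block and the function $\vartheta$ are given. Choose $\|\mu\|$ so small that
\[
2^{j'\alpha}\|\mu\|\le\varepsilon,\qquad\int|\vartheta(x)-\vartheta(t)||x-t|^{-\alpha}d\mu(x)\le\varepsilon\quad(t\in K).
\]
The density of $\mu$ is bounded, so $m_j\le C_\mu2^{j(\alpha-1)}$. We can therefore choose the last index of the block so that, on $K$,
\[
\sum_{\rm block}f_j=\varepsilon\vartheta\,(\mathcal K*\mu)+O(\varepsilon^2),\qquad\Re(\mathcal K*\mu)\ge c .
\]
If $(z,z')$ is the state before the block, the second component after it is
\[
z'+\varepsilon\,\overline{\vartheta\,(\mathcal K*\mu)}\,z+O(\varepsilon^2).
\]
Take $\vartheta=1$ in the first block. In the others, take $\vartheta=z\overline{z'}/|z'|$ on $K$ and extend it continuously. Since $|z|^2\ge1-|z'|$, the number $\zeta=1-|z'|$ is replaced in each block by at most $(1-c\varepsilon)\zeta+C\varepsilon^2$. Thus $z'\ne0$ on $K$ after the first block, so $\vartheta$ is well defined. After $M$ blocks, $\zeta\le C\varepsilon$.
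\end{proof}

Now fix a short $K$ of zero $\alpha$-capacity and a short interval $J$. Constants may depend on $\alpha,K,J$, but not on $\varepsilon,\eta,j_0,j$. We take $\eta\le1$ and $j_0$ large. Put
\[
d_j=s_*2^{j-1},\qquad g_j=2^{-j(1-\alpha/4)},\qquad B=\lceil1/\varepsilon\rceil .
\]

We need two families of labels. For $j_0-1\le j\le j_1$, let $P_j,X_j,\Theta_j,\omega_j$ be given by Lemma \ref{label} with $I=J$ and $n=\lceil c_*2^j\rceil$. The constant $c_*$ is so small that $\sum_{i\le j}\|P_i\|\le\epsilon_*d_j$. These matrices act on the factors of a tensor product $\cG$. Define
\[
w_j(k)=\exp\Big(4ikd_j+ik\sum_{i\le j}P_i\Big)\bigotimes_i\omega_i .
\]
For $k\in J$ and $i\le j$,
\begin{equation}\label{w}
w_j=e^{2ik(d_j+P_j/2)}w_{j-1},\qquad\|(X_i-k)w_j\|\le C2^{-i}.
\end{equation}
For $j_0\le j\le j_1$, let $P_j',Y_j,\omega_j'$ be given by Lemma \ref{label} with $I=I_*$ and $n=B2^j$. They act on the factors of a second tensor product $\cY$, and $\omega'=\bigotimes\omega_j'$.

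Let $\cG_j$ and $\cB_j$ be copies of $\cG$. The potential will act in $(\cA\oplus\cB)\otimes\cY$, where
\[
\cA=\C\e\oplus\bigoplus_{j=j_0-1}^{j_1}\cG_j,\qquad\cB=\bigoplus_{j=j_0}^{j_1}\cB_j .
\]
It consists of stages $j=j_0,\dots,j_1$, placed one after another. In its own coordinate $r$, stage $j$ has five pieces, listed from left to right. Each piece is zero on the summands not mentioned.

\begin{enumerate}
\item The prism $P_j'$ on $\cA\otimes\cY$, of length $B^22^{4j}$.
\item The {\it left mirror}, supported on $[-\sqrt j/g_j,0]$. It is $-2g_j\cos(2X_{j-1}r)$ times the interchange of $\cB_j$ and $\cG_j$.
\item The {\it coupler}. On the eigenspace $Y_j=y$, it is $(q+\bar q)\e^T+\e(q+\bar q)^T$, where $q(r)\in\cB_j$ is defined by
\begin{equation}\label{q}
\int q(r)e^{2ikr}dr=y^{-1}\overline{f_j(2ky)}\,w_j(k),\qquad k\in\R .
\end{equation}
\item The {\it right mirror}. On the eigenspace $P_j=p$, it is supported on $d_j+p/2+[0,\sqrt j/g_j]$ and equals $2g_j\cos(2X_{j-1}(r-d_j-p/2))$ times the interchange of $\cG_{j-1}$ and $\cB_j$.
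\item The prism $-P_j'$ on $\cA\otimes\cY$, of length $B^22^{4j}$.
\end{enumerate}

All the pieces are real symmetric. The support of $q$ consists of points $2d_j-y\xi+p/2$ with $\xi\in{\rm supp}\,\hat f_j$ and $|p|\le\epsilon_*d_j$. By (a), it lies in $[5\epsilon_*d_j,(1-5\epsilon_*)d_j]$. So the coupler is located strictly between the mirrors. Inverting \eqref{q} and using \eqref{samp} in the $j$-th factor of $\cG$, we get
\begin{equation}\label{qsup}
\|q(r)\|^2\le C2^{-j}E_j\qquad\text{for all $r$ and $y$.}
\end{equation}

\begin{lemma}\label{convert}
Let $\varepsilon$ be small, $j_0\ge j_0(\varepsilon)$, $t\in K$, and $k\in J$. The solution with $a_-=\e\otimes\omega'$ and $b_+=0$ satisfies
\[
a_+=\rho_1w_{j_1}\otimes\omega'+O(\varepsilon^{1/4}),\qquad b_-=O(\varepsilon^{1/4}),
\]
where $|\rho_1|=1$ and $w_{j_1}$ is regarded as an element of $\cG_{j_1}$.
\end{lemma}

\begin{proof}
{\it The model of a stage.} We replace each piece by a flux-preserving model. For the prisms, it is the main term of \eqref{prism}. The mirrors are direct sums of gratings with constant $\phi'$ and $\Gamma\le e^{C\sqrt j}$, and we use \eqref{dirac} and \eqref{err}.

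For the coupler, the coefficients of \eqref{amp} are the functions $qe^{i\nu r}$ with $\nu\in\{2k,0,-2k\}$ and their conjugates. By \eqref{q}, the norm of Lemma \ref{born} with $\ell=2^j$ satisfies
\[
\|qe^{i\nu r}\|_\ell^2\le C\Lambda_j(\nu y).
\]
By (b), this is $O(\varepsilon^{1/2})$ for $\nu=2k$ and $O(2^{j(\alpha-\beta)})$ for the other two values. The model keeps only the terms with $\nu=2k$, and Lemma \ref{born} bounds the error.

For each piece, the transfer matrix differs from that of the model by $O(2^{-cj})$ and has norm at most $Ce^{C\sqrt j}$. Hence the scattering matrix of the stage differs from that of its model by $O(2^{-cj})$, with a smaller $c$. In the model, $(a_\cA,b_\cB)$ does not interact with $(b_\cA,a_\cB)$. In particular, there is no reflection from $\cA$ to $\cA$. Let $T_j$ be the model transmission from left to right in $\cA\otimes\cY$. It is a contraction.

\smallskip
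{\it The action of $T_j$.} Consider pieces (2)--(4) of the model on the eigenspace $Y_j=y$. Let the incoming wave be $z\e\oplus z'w_{j-1}$, with $w_{j-1}\in\cG_{j-1}$ and $|z|^2+|z'|^2=1$. The $\cG_{j-1}$-wave interacts only with the right mirror, the $\e$-wave only with the coupler, and the $\cG_j$-wave only with the left mirror. So there are no repeated reflections, and we can follow the wave through the three pieces.

For $\Delta=0$, the system \eqref{dirac} on an interval of length $\sqrt j/|g|$ has reflection coefficient $-i\,{\rm sgn}(g)\tanh(s\sqrt j)$ from either side. A nonzero $\Delta$ changes it by $O(e^{C\sqrt j}|\Delta/g|)$. By \eqref{w}, the right mirror therefore sends back into $\cB_j$ the wave
\[
b=-iz'w_j+O(e^{-c\sqrt j}).
\]
By unitarity, it transmits $O(e^{-c\sqrt j})$. In the coupler, the model equations are
\[
a_\e'=-is\la b_\cB,qe^{2ikr}\ra,\qquad b_\cB'=is\,qe^{2ikr}a_\e .
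\]
Put $\tilde f=(s/y)f_j(2ky)$. By \eqref{q} and Lemma \ref{born}, the waves leaving the coupler are
\[
(z-\tilde fz')\e\quad\text{to the right},\qquad-i(z'+\overline{\tilde f}z)w_j\quad\text{to the left},
\]
up to $O(\Lambda_j(2ky)+e^{-c\sqrt j})$. The left mirror multiplies the second wave by $i$ and sends it to the right in $\cG_j$, with another error $O(e^{-c\sqrt j})$.

So $(z,z')$ is transformed as in \eqref{rot}. By (a) and \eqref{slow}, the total error is at most
\[
C\Lambda_j(t)\la2^j(y-s)\ra+Cm_j(t)\,2^j|y-s|\la2^j(y-s)\ra^2+Ce^{-c\sqrt j}.
\]
The first prism turns $\omega'$ into $e^{-isP_j'}\omega'$, and the second undoes this. Applying \eqref{conc} with $n=B2^j$, we obtain
\[
T_j\big((z_{j-1}\e\oplus z_{j-1}'w_{j-1})\otimes\omega'\big)=(z_j\e\oplus z_j'w_j)\otimes\omega'+O\big(\Lambda_j(t)+m_j(t)/B+e^{-c\sqrt j}\big).
\]
By (b), the sum of these errors is $O(\varepsilon^{1/2})$ if $j_0$ is large.

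\smallskip
{\it Joining the stages.} Translating a stage changes neither its transmissions nor the norms of its reflections. The space $\cB_j$ is used only by stage $j$, and no wave comes in through it. So it suffices to compose the $\cA$-blocks of the true scattering matrices.

Let the earlier stages together have transmission $T$ and reflection $R$ from the right. Let stage $j$ have transmissions $T'=T_j+O(2^{-cj})$ and $T''$, and reflections $R',R''=O(2^{-cj})$. All these operators are contractions. After joining, $T$ and $R$ become
\[
T'(1-RR')^{-1}T,\qquad R''+T'R(1-R'R)^{-1}T''.
\]
By induction, $\|R\|\le C2^{-cj_0}$, and the total transmission is $T_{j_1}\cdots T_{j_0}+O(2^{-cj_0})$. With (d), this gives $|\la a_+,w_{j_1}\otimes\omega'\ra|\ge1-C\varepsilon^{1/2}$. The lemma now follows from $\|a_+\|^2+\|b_-\|^2=1$.
\end{proof}

\begin{lemma}\label{multi}
For any $\epsilon>0$ and $N_0\ge1$, there is an $\epsilon$-barrier for $(K,J)$ such that $\|Q\|\le1$ and
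\[
\int\|Q(r)\|^2\Big(N_0+\int_{-\infty}^r\|Q\|\Big)^{1-\alpha}dr\le\epsilon .
\]
\end{lemma}

\begin{proof}
Write $w=w_{j_1}\otimes\omega'$, $g=g_{j_1}$, and $\Theta=\bigotimes\Theta_i$. After the last stage, we add on $\cG_{j_1}\otimes\cY$ the mirror
\[
2g\cos(2X_{j_1}(r-r_0))\Theta,\qquad r_0\le r\le r_0+A/g,
\]
where $A$ is large. Its transfer matrix has norm at most $Ce^{CA}$ when $j_0$ is large. For $\Delta=0$, the system \eqref{dirac} has the solution $e^{-sgr}(1,-i)$. Also, $\Theta w$ is a unimodular multiple of $\bar w$. By \eqref{w} and \eqref{err}, there is $|\rho_2|=1$ such that the mirror maps $(w,\rho_2\bar w)$ to a vector of norm $O(e^{-cA}+e^{CA}2^{-cj_0})$.

Let $u$ be the solution from Lemma \ref{convert}. The potential is real, so $\bar u$ is also a solution, with amplitudes $(\bar b,\bar a)$. Take $\rho=\rho_1^2\rho_2$. Up to $O(\varepsilon^{1/4})$, the amplitudes of $u+\rho\bar u$ are $(\e\otimes\omega',\rho\,\e\otimes\omega')$ before the first stage and $\rho_1(w,\rho_2\bar w)$ after the last one. Beyond the added mirror, they are
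\[
O\big(e^{-cA}+e^{CA}(\varepsilon^{1/4}+2^{-cj_0})\big).
\]
Choosing $A$, then $\varepsilon$, and then $j_0$, we obtain an $\epsilon$-barrier, with all $k\in J$ admissible.

It remains to estimate $Q$. By \eqref{qsup}, stage $j$ satisfies
\[
\int\|Q\|\le CB2^j,\qquad\int\|Q\|^2\le C(2^{-2j}+2^jg_j^2+E_j).
\]
The added mirror obeys the same bounds with $j=j_1$ if $j_0$ is large. If also $2^{j_0}\ge N_0$, the integral in the lemma is at most
\[
CB^{1-\alpha}\sum_j\big(2^{-j\alpha/2}+2^{j(1-\alpha)}E_j\big)\le CB^{1-\alpha}(2^{-j_0\alpha/2}+\eta).
\]
The number $B$ is already fixed, so this is below $\epsilon$ for large $j_0$ and small $\eta$. The heights of all the pieces also tend to zero as $j_0\to\infty$.
\end{proof}

{\it Proof of Theorem \ref{t2} for $\alpha<1$.} Split $K$ into countably many sets $\pm K_i$ with $K_i$ short, and apply Lemma \ref{crit}. At the $n$-th step, use Lemma \ref{multi} with $N_0=N(r_n)$ and $\epsilon=\min(\epsilon_n,2^{-n})$. Then $v\le1$ and $\cD_\alpha(V)\le1$. \hfill$\Box$

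\medskip
{\bf Remark.} The barriers are built one at a time, and this is where $\sigma$-compactness is used. We do not know whether Theorem \ref{t2} holds for every Borel set of zero $\alpha$-capacity that avoids the origin.

\section{Appendix: two perturbation lemmas}

Let $M$ and $M_0$ solve $M'=WM$ and $M_0'=W_0M_0$, and equal the identity at the left end of the interval under consideration. The constants below do not depend on the size of the matrices.

\begin{lemma}\label{aver}
Suppose that on $[0,\ell]$ we have $\|W\|+\|W_0\|\le C_0g$ and $\|\int_0^r(W-W_0)\|\le C_0g$. Suppose also that $\|M_0(r)M_0^{-1}(r')\|\le\Gamma$ for $r'\le r$. If $\delta=\Gamma^2(g+g^2\ell)$ is small enough in terms of $C_0$, then $\|M-M_0\|\le C\delta$ on $[0,\ell]$.
\end{lemma}

\begin{proof}
Put $\Omega=\int_0^r(W-W_0)$ and $\tilde M=(1-\Omega)M$. Then
\[
\tilde M'=W_0\tilde M+(W_0\Omega-\Omega W)M=W_0\tilde M+O(g^2)\tilde M .
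\]
Duhamel's formula and Gronwall's lemma give $\|\tilde M\|\le C\Gamma$ and $\|\tilde M-M_0\|\le C\Gamma^2g^2\ell$. Finally, $\|M-\tilde M\|\le Cg\Gamma$.
\end{proof}

\begin{lemma}\label{born}
Let $0<\beta<1$, and let $W,W_0$ be smooth and supported in $[0,C_0\ell]$. Using the Hilbert--Schmidt norm, put
\[
\|W\|_\ell^2=\ell\int\|\hat W(\xi)\|_{HS}^2\la\ell\xi\ra^{-\beta}d\xi .
\]
If $\|W\|_\ell$ and $\|W_0\|_\ell$ are small enough in terms of $\beta$ and $C_0$, then at $r=C_0\ell$
\[
\Big\|M-I-\int W\Big\|\le C\|W\|_\ell^2,\qquad\|M-M_0\|\le C\|W-W_0\|_\ell .
\]
\end{lemma}

\begin{proof}
By scaling, we may take $\ell=1$. Let $p=1-\beta/2\in(1/2,1)$, so that $\|\cdot\|_1$ is the $H^{p-1}$ norm. Multiplication maps $H^p\times H^{1-p}$ to $H^{1-p}$, and by duality it maps $H^{p-1}\times H^p$ to $H^{p-1}$. This extends to a matrix $W$ and a vector $X$, because $\|\widehat{WX}\|\le\|\hat W\|_{HS}*\|\hat X\|$. Let $\chi\in C_c^\infty$ equal one near $[0,C_0]$. Then the operator $X\mapsto\chi\int_{-\infty}^rWX$ has norm at most $C\|W\|_1$ in $H^p$. Since $H^p\subset L^\infty$, both estimates follow from the Neumann series.
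\end{proof}

\begin{thebibliography}{99}

\bibitem{by} S. Becker, M. Yang, Lenses make many points: pure point spectrum disproves Simon's $L^2$-conjecture, arXiv:2610.31637.

\bibitem{beu} A. Beurling, Ensembles exceptionnels, Acta Math. 72 (1940), 1--13.

\bibitem{car52} L. Carleson, Sets of uniqueness for functions regular in the unit circle, Acta Math. 87 (1952), 325--345.

\bibitem{car} L. Carleson, Selected problems on exceptional sets, Van Nostrand, Princeton, 1967.

\bibitem{ck} M. Christ, A. Kiselev, WKB and spectral analysis of one-dimensional Schr\"odinger operators with slowly varying potentials, Comm. Math. Phys. 218 (2001), 245--262.

\bibitem{dk} P. Deift, R. Killip, On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials, Comm. Math. Phys. 203 (1999), 341--347.

\bibitem{den} S. A. Denisov, Schr\"odinger operators and associated hyperbolic pencils, J. Funct. Anal. 254 (2008), 2186--2226; arXiv:0908.3682.

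\bibitem{survey} S. A. Denisov, Multidimensional $L^2$ conjecture: a survey, arXiv:1203.4255.

\bibitem{lan} N. S. Landkof, Foundations of modern potential theory, Springer, 1972.

\bibitem{ls} Y. Last, B. Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, Invent. Math. 135 (1999), 329--367.

\bibitem{mv} S. Molchanov, B. Vainberg, Schr\"odinger operators with matrix potentials. Transition from the absolutely continuous to the singular spectrum, arXiv:math-ph/0308012.

\bibitem{rem} C. Remling, Bounds on embedded singular spectrum for one-dimensional Schr\"odinger operators, Proc. Amer. Math. Soc. 128 (2000), 161--171.

\bibitem{saf} O. Safronov, Absolutely continuous spectrum of a typical Schr\"odinger operator with a slowly decaying potential, arXiv:1111.5552.

\bibitem{sz} R. Salem, A. Zygmund, Capacity of sets and Fourier series, Trans. Amer. Math. Soc. 59 (1946), 23--41.

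\bibitem{ss} B. Simon, T. Spencer, Trace class perturbations and the absence of absolutely continuous spectra, Comm. Math. Phys. 125 (1989), 113--125.

\end{thebibliography}

\end{document}
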